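\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathscr E}
\newcommand{\cO}{\mathscr O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\init}{in}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Flatness of the linked Grassmannian by straightening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Helm and Osserman that linked
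Grassmannians are flat, reduced and Cohen--Macaulay, with reduced fibers.
The proof consists in observing that the classical straightening argument
for the Grassmannian applies directly to a linked Grassmannian of any length.
\end{abstract}
\maketitle

\section{Introduction}

A linked Grassmannian parametrizes chains of subbundles that are compatible
with given maps running in both directions. Osserman \cite{Os} defined these
schemes in order to construct moduli of limit linear series. Helm and
Osserman \cite[Thm.~4.1]{HO} proved that over an integral Cohen--Macaulay
base they are flat, reduced and Cohen--Macaulay, with reduced fibers. Their
proof reduces the case of length $2$, by a calculation in charts, to a
theorem of Zhang on the matrix equations $MN=NM=0$. It then uses an induction
on the length, the results of \cite{Os} on dimensions, components and smooth
points, and the valuative criterion of flatness.

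Here we prove the same theorem (Theorem \ref{main}) without any of these
steps. Each of the two inclusions that link a subbundle to the next one gives
a weighted form of the usual shuffle relation among Pl\"ucker coordinates,
and in at least one of the two forms the leading coefficient is $1$
(Lemma \ref{shuffle}). Standard monomials therefore span, and they are
independent because they are so on the generic fiber (Theorem \ref{basis}).
This gives flatness at once. It also degenerates each fiber to an explicit
union of products of projective spaces, which is reduced and
Cohen--Macaulay. Apart from basic properties of depth, we quote only three
textbook facts about flat families, stated in Section \ref{review}.

The theorem overlaps with results on local models of Shimura varieties. These
cover many other schemes, by deeper methods: G\"ortz \cite{Go} proves
flatness using affine Schubert varieties, and the Cohen--Macaulay property is
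obtained by He \cite{He} from the wonderful compactification, and by He,
Schremmer and Yu \cite{HSY} from shellability of the admissible set. Xiang He
and Naizhen Zhang \cite{HZ1,HZ2} extend the theorem to more general
configurations of lattices, using quiver representations and a comparison
with local models.

Our method is that of Hodge \cite{Ho} for the ordinary Grassmannian, as
developed in \cite{DEP} and put in terms of Gr\"obner bases in \cite{SW}.
Hodge algebras also underlie the results of Strickland \cite{St} and Zhang
(see \cite[\S4]{HO}) on $MN=NM=0$; our saving comes from working with
Pl\"ucker coordinates on the whole scheme instead of with this affine chart.
Pl\"ucker relations for general quiver Grassmannians appear in \cite{LW}, and
relations of this kind are used to straighten monomials on degenerate flag
varieties in \cite{CFFFR}. For degenerations of projective space, reducedness
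and the Cohen--Macaulay property are deduced from initial ideals in
\cite{CS,CHSW}. Lemmas \ref{normal} and \ref{lattice} below are known, and we
prove them so that the argument is complete.

\section{Review of definitions and standard facts}\label{review}

We recall the definition, allowing an arbitrary base, and put the linking
maps in diagonal form.

\begin{defn}
Let $\cE_1,\dots,\cE_n$ be vector bundles of rank $d$ on a scheme $S$, and
let $0<r<d$. Suppose that maps $f_a:\cE_a\to\cE_{a+1}$ and
$g_a:\cE_{a+1}\to\cE_a$, for $1\le a<n$, satisfy the following.
\begin{itemize}
\item[(I)] For some $s\in\Gamma(S,\cO_S)$, all $f_ag_a$ and $g_af_a$ equal
$s\cdot\Id$.
\item[(II)] On the fibers at any zero of $s$, we have $\ker f_a=\im g_a$ and
$\ker g_a=\im f_a$.
\item[(III)] On the fibers at any point, we have $\im f_a\cap\ker f_{a+1}=0$
and $\im g_{a+1}\cap\ker g_a=0$.
\end{itemize}
The {\bf linked Grassmannian} $LG$ is the $S$-scheme parametrizing tuples of
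rank $r$ subbundles $V_a\subseteq\cE_a$ such that
\begin{equation}\label{link}
f_aV_a\subseteq V_{a+1},\qquad g_aV_{a+1}\subseteq V_a\qquad(1\le a<n).
\end{equation}
\end{defn}

Thus $LG$ is the closed subscheme of the product of the Grassmannians
$G(r,\cE_a)$ on which the maps $V_a\to\cE_{a+1}/V_{a+1}$ and
$V_{a+1}\to\cE_a/V_a$ vanish, and its formation commutes with base change.
The next lemma is a form of \cite[Lem.~2.3]{OT}.

\begin{lem}\label{normal}
Near any point $\xi\in S$ there are bases of the $\cE_a$ and integers
$0\le c_a\le d$ for which
\begin{equation}\label{diag}
f_a=\begin{pmatrix}s\Id_{c_a}&0\\0&\Id_{d-c_a}\end{pmatrix},\qquad
g_a=\begin{pmatrix}\Id_{c_a}&0\\0&s\Id_{d-c_a}\end{pmatrix}.
\end{equation}
\end{lem}

\begin{proof}
Let $\phi_{a,b}:\cE_b\to\cE_a$ be the composite of $f$'s if $b<a$, the
composite of $g$'s if $b>a$, and the identity if $b=a$. Let $E_a$ be the
fiber of $\cE_a$ at $\xi$. We first find subspaces $W_b\subseteq E_b$ such
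that the $\phi_{a,b}$ induce an isomorphism
$W_n\oplus\dots\oplus W_1\to E_a$ for each $a$.

If $s(\xi)\ne0$, take $W_1=E_1$ and the other $W_b$ zero. If $s(\xi)=0$,
consider $F_a=\im f_{a-1}$ and $G_a=\im g_a$ in $E_a$, with $F_1=0$ and
$G_n=0$. By (II) and (III) we have $F_a\cap G_a=0$, so we may choose $W_a$
with $E_a=F_a\oplus W_a\oplus G_a$. By (II), $f_a$ maps $F_a\oplus W_a$
isomorphically onto $F_{a+1}$, and $g_{a-1}$ maps $W_a\oplus G_a$
isomorphically onto $G_{a-1}$. Hence $\bigoplus_{b<a}W_b$ maps isomorphically
onto $F_a$, and $\bigoplus_{b>a}W_b$ onto $G_a$, as required.

Now lift a basis of each $W_b$ to sections of $\cE_b$ near $\xi$. Their
images under the $\phi_{a,b}$, in the order $b=n,\dots,1$, form a basis of
$\cE_a$ near $\xi$. By (I), these bases satisfy \eqref{diag} with
$c_a=\sum_{b>a}\dim W_b$.
\end{proof}

We will use the following general facts.
\begin{itemize}
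\item[(A)] Let $\fb$ be a multihomogeneous ideal in a polynomial ring over a
field $k$, with initial ideal $\init\fb$ for some monomial order. There is a
family of multihomogeneous ideals over $\mathbb A^1_k$, with flat quotient,
whose member at $0$ is $\init\fb$ and whose members at the other $k$-points
are obtained from $\fb$ by rescaling the variables
\cite[Prop.~15.16, Thm.~15.17]{Ei}.
\item[(B)] For a proper flat morphism of Noetherian schemes, the points of
the target whose fibers are geometrically reduced and Cohen--Macaulay form an
open set \cite[Thm.~12.2.1]{EGA}.
\item[(C)] If the target and the fibers of a flat morphism of locally
Noetherian schemes are reduced and Cohen--Macaulay, so is the source. If the
morphism is surjective, both properties also pass from the source to the
target \cite[Corollaries to Thms.~23.3 and 23.9]{Ma}.
\end{itemize}

\section{The straightening calculation}

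Let $A=\ZZ[s]$, with $s$ now an indeterminate. Fix integers $c_a$, and let
$Z\subseteq G(r,d)^n_A$ be defined by \eqref{link} for the matrices
\eqref{diag}. By Lemma \ref{normal}, every linked Grassmannian is, locally on
its base, a pullback of such a $Z$.

\begin{notn}
Let $L\subset\ZZ^{r+1}$ be the set of pairs $(a,I)$ with $1\le a\le n$ and
$I=(i_1,\dots,i_r)$, where $1\le i_1<\dots<i_r\le d$. The symbol $\le$
between tuples denotes the componentwise order, and $|I|=i_1+\dots+i_r$.

The Pl\"ucker coordinates $x_{a,I}$ of the $V_a$ embed $Z$ in a product
$\PP$ of $n$ projective spaces. As usual, we extend the symbol $x_{a,I}$ to
all $r$-tuples $I$ so that it is alternating. The polynomial ring
$R=A[x_\lambda:\lambda\in L]$ is graded by $\NN^n$, and we let
$\fa\subset R$ be the ideal generated by all multihomogeneous forms that
vanish on the scheme $Z$. A multidegree is {\bf positive} if none of its $n$
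entries is zero. A monomial is {\bf standard} if the indices of its variables
form a chain in $L$.

Order the variables totally, so that $x_{a,I}\prec x_{b,J}$ whenever $a<b$,
or $a=b$ and $|I|<|J|$. We use the graded reverse lexicographic order on
monomials. In particular, if two monomials have the same degree, and the
first contains a variable preceding all the variables of the second, then the
first is the smaller.
\end{notn}

\begin{lem}\label{shuffle}
Suppose that $x_{a,I}\prec x_{b,J}$, that $b\in\{a,a+1\}$, and that
$I\not\le J$. Then $\fa$ contains a multihomogeneous quadric with leading
monomial $x_{a,I}x_{b,J}$ and leading coefficient $1$.
\end{lem}

\begin{proof}
Choose $t$ with $j_t<i_t$, and set $K_0=\{j_1,\dots,j_t\}$ and
$H_0=\{i_t,\dots,i_r\}$. Their union $C$ consists of the $r+1$ integers
$$j_1<\dots<j_t<i_t<\dots<i_r.$$
For each partition $C=K\sqcup H$ in which $K$ has $t$ elements, put
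$$m_{K,H}=\sgn(K,H)\;x_{a,(i_1,\dots,i_{t-1},H)}\;
x_{b,(K,j_{t+1},\dots,j_r)},$$
where $K$ and $H$ are listed in increasing order and $\sgn(K,H)$ is the sign
of the shuffle. Then $m_{K_0,H_0}=x_{a,I}x_{b,J}$. Since $H_0$ consists of
the largest elements of $C$, every other nonzero $m_{K,H}$ contains a
variable $x_{a,I'}$ with $|I'|<|I|$, and so is a smaller monomial, up to
sign.

Let $D=\diag(\delta_1,\dots,\delta_d)$ have entries in $A$, and write
$\delta_H=\prod_{h\in H}\delta_h$. We claim that, for the universal
subbundles on $Z$,
\begin{align}
DV_a\subseteq V_b\quad&\Longrightarrow\quad
\textstyle\sum_{K,H}\delta_H\,m_{K,H}\in\fa,\label{forward}\\
DV_b\subseteq V_a\quad&\Longrightarrow\quad
\textstyle\sum_{K,H}\delta_K\,m_{K,H}\in\fa.\label{backward}
\end{align}
We may check this on an open set $\Spec B\subseteq Z$ where $V_a$ and $V_b$
are free. Write bases of them as the columns of two $d\times r$ matrices,
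with rows $u_1,\dots,u_d\in B^r$ and $v_1,\dots,v_d\in B^r$ respectively.
Consider the alternating forms
$$\alpha=\det(-,\dots,-,v_{j_{t+1}},\dots,v_{j_r}),\qquad
\beta=\det(u_{i_1},\dots,u_{i_{t-1}},-,\dots,-)$$
on $B^r$, of degrees $t$ and $r+1-t$. The value of $m_{K,H}$ is
$\sgn(K,H)\,\alpha(v_K)\,\beta(u_H)$, where $v_K=(v_h)_{h\in K}$ and
$u_H=(u_h)_{h\in H}$. If $DV_a\subseteq V_b$, there is an $r\times r$ matrix
$X$ with $\delta_hu_h=v_hX$ for all $h$, so the sum in \eqref{forward} has
the value $(\alpha\wedge X^*\beta)(v_C)$. If $DV_b\subseteq V_a$, there is a
matrix $Y$ with $\delta_hv_h=u_hY$ for all $h$, so the sum in
\eqref{backward} has the value $(Y^*\alpha\wedge\beta)(u_C)$. Every
alternating form of degree $r+1$ on $B^r$ is zero, and the claim follows.

It remains to make the coefficient of $m_{K_0,H_0}$ equal to $1$. If $b=a$,
use \eqref{forward} with $D=\Id$. If $b=a+1$ and $i_t>c_a$, use
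\eqref{forward} with $D=f_a$, for which $\delta_{H_0}=1$. If $b=a+1$ and
$i_t\le c_a$, then $j_t<c_a$, and we use \eqref{backward} with $D=g_a$, for
which $\delta_{K_0}=1$.
\end{proof}

\begin{thm}\label{basis}
Let $\mathbf m$ be a positive multidegree. Every nonstandard monomial of
multidegree $\mathbf m$ is the leading term, with coefficient $1$, of an
element of $\fa_{\mathbf m}$. The standard monomials of multidegree
$\mathbf m$ form an $A$-basis of $(R/\fa)_{\mathbf m}$.
\end{thm}

\begin{proof}
Write a monomial of multidegree $\mathbf m$ as
$x_{a_1,I_1}\cdots x_{a_N,I_N}$, with its factors weakly increasing for
$\prec$. Since $\prec$ refines the order of $L$, the monomial is standard
exactly when $I_1\le\dots\le I_N$. Since $\mathbf m$ is positive, consecutive
$a_\nu$ differ by at most $1$. Hence, if the monomial is not standard, Lemma
\ref{shuffle} applies to two consecutive factors, and multiplying the
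resulting quadric by the other factors gives the first assertion. By
induction on the monomial order, the standard monomials span
$(R/\fa)_{\mathbf m}$.

For independence, let $z=(z_{ij})$ be a $d\times r$ matrix of indeterminates.
The column spans of the matrices $f_{a-1}\cdots f_1z$ define a point of $Z$
over the field $\QQ(s)(z_{ij})$. At this point $x_{a,I}$ is a power of $s$
times the minor $p_I$ of $z$ with rows $I$. For the lexicographic order with
$z_{11}>z_{12}>\dots>z_{dr}$, the leading monomial of $p_I$ is
$z_{i_11}\cdots z_{i_rr}$. So the leading monomial of $p_{I_1}\cdots p_{I_N}$
records, for each $t$, the multiset of $t$-th entries of the $I_\nu$. When
$I_1\le\dots\le I_N$ these multisets determine the $I_\nu$, while $\mathbf m$
determines the $a_\nu$. The values in $\QQ(s)[z_{ij}]$ of the standard
monomials of multidegree $\mathbf m$ thus have distinct leading monomials,
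and no nontrivial $A$-linear combination of them vanishes.
\end{proof}

\section{Conclusion of the proof}

We can now deduce the theorem of Helm and Osserman. For a field $k$ and a
subset $U\subseteq L$, let $k[U]$ denote the quotient of
$k[x_\lambda:\lambda\in L]$ by all monomials whose indices do not form a
chain in $U$.

\begin{thm}\label{main}
A linked Grassmannian $LG$ over any scheme $S$ is flat over $S$, and its
fibers are geometrically reduced and Cohen--Macaulay. If $S$ is integral and
Cohen--Macaulay, then $LG$ is reduced and Cohen--Macaulay.
\end{thm}

\begin{proof}
By Lemma \ref{normal} and (C), it is enough to show that $Z$ is flat over
$A$, and that $Z_k$ is reduced and Cohen--Macaulay for every homomorphism
from $A$ to an algebraically closed field $k$.

Recall how a multigraded quotient $Q$ of $R$, or of a base change of $R$,
defines a subscheme of the product of projective spaces. There is one affine
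chart for each monomial $y=x_{1,I_1}\cdots x_{n,I_n}$, and its ring is
\begin{equation}\label{chart}
Q[1/y]_0=\varinjlim\bigl(Q_{(1,\dots,1)}\xrightarrow{\,y\,}
Q_{(2,\dots,2)}\xrightarrow{\,y\,}\cdots\bigr).
\end{equation}
For $Q=R/\fa$ this is a direct limit of free $A$-modules, by Theorem
\ref{basis}. Hence $Z$ is flat.

The fiber $Z_k$ is defined by the ideal $\fb=\fa\cdot(R\otimes_Ak)$. By
Theorem \ref{basis}, in each positive multidegree $\init\fb$ contains all the
nonstandard monomials, and by counting dimensions it contains no others. In
view of \eqref{chart}, the subscheme $Z_0\subseteq\PP_k$ defined by
$\init\fb$ is therefore the one defined by $Q=k[L]$. This ring is reduced and
Cohen--Macaulay by the lemma below. Since $Q[1/y]$ is a Laurent polynomial
ring over $Q[1/y]_0$ in the $n$ factors of $y$, the scheme $Z_0$ is also
reduced and Cohen--Macaulay.

By (A), there is a flat projective family over $\mathbb A^1_k$ with fiber
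$Z_0$ at $0$, and with fiber isomorphic to $Z_k$ at every other $k$-point.
By (B), $Z_k$ is reduced and Cohen--Macaulay.
\end{proof}

The remaining lemma is a case of the Cohen--Macaulay property of distributive
lattices; see \cite{Bj,DEP}. We give the usual induction.

\begin{lem}\label{lattice}
The ring $k[L]$ is reduced and Cohen--Macaulay.
\end{lem}

\begin{proof}
Its ideal is generated by the squarefree monomials $x_\lambda x_\mu$ with
$\lambda,\mu$ incomparable, so it is reduced.

The set $L\subset\ZZ^{r+1}$ is closed under the componentwise maximum $\vee$,
and has a least element $\hat0$ and a greatest element $\hat1\neq\hat0$. Let
$\ell(\lambda)$ be the sum of the coordinates of $\hat1-\lambda$. Call
$\mu\in L$ a \emph{successor} of $\lambda$ if it is obtained by adding $1$ to
one coordinate of $\lambda$. Every $\nu>\lambda$ in $L$ satisfies $\nu\ge\mu$
for some successor $\mu$ of $\lambda$: add $1$ to the last coordinate in
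which $\lambda$ differs from $\nu$. Write $\langle\mu_1,\dots,\mu_q\rangle$
for the set of $\nu\in L$ with $\nu\ge\mu_i$ for some $i$.

We claim that if $\mu_1,\dots,\mu_q$ are distinct successors of $\lambda$,
with $q\ge1$, and $U=\langle\mu_1,\dots,\mu_q\rangle$, then $k[U]$ is
Cohen--Macaulay of dimension $\ell(\lambda)$. This suffices, because $k[L]$
is a polynomial ring in $x_{\hat0}$ over $k[L\setminus\{\hat0\}]$, to which
the claim applies.

We induct on $\ell(\lambda)$, and then on $q$. If $q=1$, then $k[U]$ is a
polynomial ring in $x_{\mu_1}$ over $k[U\setminus\{\mu_1\}]$. The latter ring
is Cohen--Macaulay of dimension $\ell(\lambda)-1$: it is $k$ if
$\mu_1=\hat1$, and otherwise we apply the claim to the successors of $\mu_1$.

If $q>1$, put $U'=\langle\mu_1,\dots,\mu_{q-1}\rangle$ and
$U''=\langle\mu_q\rangle$. Then
$$U'\cap U''=\langle\mu_1\vee\mu_q,\dots,\mu_{q-1}\vee\mu_q\rangle,$$
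and the elements listed are distinct successors of $\mu_q$. Every chain in
$U$ lies in $U'$ or in $U''$, as one sees from its least element. Comparing
monomial bases therefore gives an exact sequence
$$0\to k[U]\to k[U']\oplus k[U'']\to k[U'\cap U'']\to0.$$
By induction the middle and right terms are Cohen--Macaulay, of dimensions
$\ell(\lambda)$ and $\ell(\lambda)-1$. So $k[U]$ has dimension at most
$\ell(\lambda)$, and by the depth lemma \cite[Cor.~18.6]{Ei} its depth at the
homogeneous maximal ideal is at least $\ell(\lambda)$. This proves the claim.
\end{proof}

\begin{rem}
The result on matrices used in \cite{HO} is now a consequence. Take $n=2$,
$d=2r$ and $c_1=r$. On the chart where $V_1$ and $V_2$ are the column spans
of $\binom{\Id}{M}$ and $\binom{N}{\Id}$, the conditions \eqref{link} read
$MN=NM=s\Id$. These equations thus define a flat $\ZZ[s]$-scheme with reduced
Cohen--Macaulay fibers. The application to limit linear series in
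\cite[Thm.~4.3]{HO} follows from Theorem \ref{main} by the argument given
there, without change.
\end{rem}

\end{document}
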